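\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\mad}{Mad}
\DeclareMathOperator{\wt}{wt}
\newcommand{\sey}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tuza's Conjecture for Graphs with\\ Maximum Average Degree at most $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuza conjectured that every graph can be made triangle-free by deleting at most twice as many edges as there are triangles in a largest edge-disjoint family. Puleo proved this for graphs with maximum average degree less than $7$. We prove it for all graphs with maximum average degree at most $8$. In particular, the conjecture holds for $1$-planar graphs and for graphs of Euler genus at most $5$. The proof combines discharging with reductions based on the Ramsey numbers $R(3,3)$ and $R(3,4)$, and it uses no computer assistance.
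\end{abstract}

\section{Introduction}

How many edges must be removed to destroy all triangles of a graph that has few edge-disjoint triangles? For a finite simple graph $G$, write $\nu(G)$ for the largest number of pairwise edge-disjoint triangles in $G$. Write $\tau(G)$ for the smallest size of a \emph{triangle cover}, that is, an edge set meeting every triangle. The edges of a largest family of edge-disjoint triangles form a triangle cover, so $\tau(G)\le 3\nu(G)$. Tuza proposed that the right factor is $2$, which is attained by $K_4$ and $K_5$.

\begin{conjecture}[Tuza's Conjecture~\cite{Tuza}]
Every graph $G$ satisfies $\tau(G)\le 2\nu(G)$.
\end{conjecture}

Haxell~\cite{Haxell} lowered the factor from $3$ to $66/23$. It has recently been lowered further by Yi~\cite{Yi}, by Wang~\cite{Wang}, and by Vuong~\cite{Vuong}, who obtained $8/3$.

The conjecture itself is known for several sparse classes. Tuza~\cite{Tuza} proved it for planar graphs, Krivelevich~\cite{Kriv} for graphs with no $K_{3,3}$-subdivision, and Botler, Fernandes, and Guti\'errez~\cite{BFG} for graphs of treewidth at most $6$. The work closest to ours concerns the \emph{maximum average degree} $\mad(G)$, the largest average degree of a nonempty subgraph of $G$. Puleo~\cite{Puleo} proved the conjecture when $\mad(G)<7$.

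Later results pass this threshold under further restrictions. Gupta~\cite{Gupta} gave a computer-assisted proof for maximum degree at most $7$, and Kandasamy proved the conjecture for maximum degree at most $10$ (we quote this from \cite[Section~1.1]{Tsuji}). Tsujimura~\cite{Tsuji} allowed $\mad(G)\le 25/2$, provided that each edge lies in at most four triangles and that the edges lying in exactly four form components with at most two edges. We raise the threshold with no additional hypothesis.

\begin{theorem}\label{thm:main}
If $\mad(G)\le 8$, then $\tau(G)\le 2\nu(G)$.
\end{theorem}

We know of no earlier unconditional improvement of Puleo's threshold. The full conjecture remains open, and we do not claim that $8$ is the limit of the method.

The overall plan is Puleo's: we remove a few vertices together with some triangles through them, cover the rest by induction, and use discharging to show that such a reduction is always available. In Puleo's reducible sets, the edges to be added to the cover are fixed in advance. We choose them after the smaller graph has been covered. At that point the surviving edges in each neighborhood form a triangle-free graph, so Ramsey's Theorem supplies a large independent set of neighbors whose edges can be kept. The same connection between covers and independent sets underlies the nearly extremal $K_4$-free examples of Haxell, Kostochka, and Thomass\'e~\cite{HKT}.

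Section~\ref{sec:summary} sets up the reductions and derives Theorem~\ref{thm:main} from a structural lemma, and Section~\ref{sec:cons} gives applications. The remaining sections prove the structural lemma. Section~\ref{sec:links} treats single vertices, Sections~\ref{sec:seven}--\ref{sec:five} treat configurations around vertices of degrees $7$, $8$, and $5$, and Section~\ref{sec:count} combines these results.

\section{Definitions and Proof Summary}\label{sec:summary}

The \emph{link} of a vertex $v$ is $L(v)=G[N(v)]$. The terms $k$-vertex, $k^+$-vertex, and $k^-$-vertex refer to degree in $G$ equal to, at least, and at most $k$, and similarly for neighbors. We write $\alpha$ and $\beta$ for the independence and vertex cover numbers, and $K_5^-$ for $K_5$ minus an edge. A \emph{$k$-matching} is a matching with $k$ edges. A vertex set \emph{induces a matching} if it induces a subgraph of maximum degree at most $1$. For an edge $e=xy$ of $L(v)$, we write $ve$ for the triangle $vxy$. For a matching $M$ in $L(v)$, we put $vM=\{ve: e\in M\}$.

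\begin{definition}
A graph $G$ is \emph{critical} if $\tau(G)>2\nu(G)$, every subgraph with fewer edges satisfies Tuza's Conjecture, and every link of $G$ is nonempty and connected.
\end{definition}

\begin{lemma}\label{lem:critical}
If $\tau(G)>2\nu(G)$, then some critical graph has average degree at most $\mad(G)$.
\end{lemma}
\begin{proof}
Pass to a subgraph that is an edge-minimal counterexample with no isolated vertices. Split each vertex $v$ into one copy for each component of $L(v)$, giving that copy the edges from $v$ to that component. The edges and triangles of the new graph correspond exactly to the old ones, and its links are connected. Thus it is critical, and its average degree has not increased.
\end{proof}

\begin{definition}
Let $\emptyset\ne U\subseteq V(G)$. A \emph{$U$-packing} is a set $\sey$ of edge-disjoint triangles, each containing a vertex of $U$. Its \emph{rim} is the set of edges of these triangles with no endpoint in $U$. A triangle has \emph{weight} $1$ if it has exactly one vertex in $U$, and weight $2$ otherwise. The total weight of $\sey$ is $\wt(\sey)$.
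\end{definition}

The next lemma is our version of \cite[Lemma~2.2]{Puleo}.

\begin{lemma}\label{lem:residue}
Let $G$ be critical, and let $\sey$ be a $U$-packing with rim $X$. Then $(G-U)-X$ has a triangle-free spanning subgraph $F$ such that $\tau(F^+)>\wt(\sey)$, where $F^+$ is obtained from $F$ by adding $U$ and all edges of $G$ incident to $U$.
\end{lemma}
\begin{proof}
Let $Y$ be a smallest triangle cover of $G'=(G-U)-X$, and let $F=G'-Y$. No triangle of $\sey$ has an edge in $G'$, so $|Y|\le 2\nu(G')\le 2\nu(G)-2|\sey|$. Also $\wt(\sey)=2|\sey|-|X|$ and $F^+=G-X-Y$. Hence
\[
2\nu(G)<\tau(G)\le |X|+|Y|+\tau(F^+)\le 2\nu(G)-\wt(\sey)+\tau(F^+).\qedhere
\]
\end{proof}

We call $F$ a \emph{residue} of $\sey$. To bound $\tau(F^+)$, we start from $F$ and \emph{insert} the vertices of $U$ one at a time. Inserting $u$ means joining it to a set of its neighbors that is independent in the current graph. The \emph{cost} is the number of neighbors of $u$ that are already present but are not joined to $u$. We may also delete an edge of $F$, at cost $1$. The final graph is triangle-free, so Lemma~\ref{lem:residue} says that
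\begin{center}
\emph{the total cost of inserting $U$ into a residue of $\sey$ always exceeds $\wt(\sey)$.}
\end{center}
A triangle-free graph on at most five vertices is bipartite or is $C_5$. Together with $R(3,3)=6$ and $R(3,4)=9$ \cite{GG}, this gives the following bounds, which we use without further mention.
\[
\begin{array}{l|cccccccc}
\text{neighbors present} & 3&4&5&6&7&8&9&10\\ \hline
\text{cost at most} & 1&2&3&3&4&5&5&6
\end{array}
\]
When five neighbors are present, the cost is at most $2$ unless they induce $C_5$.

The rest of the paper establishes the following properties.

\begin{lemma}\label{lem:structure}
The following hold in every critical graph.
\begin{enumerate}[(a)]
\item Every vertex has degree $5$ or at least $7$. (Lemma~\ref{lem:links})
\item No two $8$-vertices are adjacent. (Lemma~\ref{lem:88})
\item All neighbors of a $5$-vertex are $9^+$-vertices, and at most two are $9$-vertices. (Corollary~\ref{cor:five} and Lemma~\ref{lem:599})
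\item A $10^-$-vertex has at most one $5$-neighbor, and a $12^-$-vertex has at most two. (Corollary~\ref{cor:five})
\item A vertex with $j\ge1$ neighbors of degree $5$ has at least $\max\{3,j+1\}$ neighbors of degree at least $9$, and at least four if $j=2$. (Corollary~\ref{cor:five})
\item A $7$-vertex has at least five $9^+$-neighbors, or it has four, of which at least two are $10^+$-vertices. (Lemma~\ref{lem:count7})
\item A $9$-vertex has at most four $7^-$-neighbors. (Lemma~\ref{lem:count9})
\item A $10$-vertex has at most seven $7$-neighbors, and at most four if it has a $5$-neighbor. (Lemma~\ref{lem:count10})
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:critical}, it suffices to show that every critical graph has average degree greater than $8$. Each vertex starts with charge equal to its degree, and charge moves as follows.
\begin{itemize}
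\item A $5$-vertex takes $0.3$ from each $9$-neighbor and $0.8$ from each $10^+$-neighbor.
\item A $7$-vertex takes $0.23$ from each $9$-neighbor and $0.27$ from each $10^+$-neighbor.
\end{itemize}
We refer to the parts of Lemma~\ref{lem:structure} by letter. By (c), a $5$-vertex gains at least $2(0.3)+3(0.8)=3$. By (f), a $7$-vertex gains at least $\min\{5(0.23),\,2(0.23)+2(0.27)\}=1$. So by (a), every $8^-$-vertex ends with charge at least $8$.

Now let $w$ have degree $d\ge 9$, and let $j$ be its number of $5$-neighbors. We show that $w$ loses less than $d-8$.

If $d=9$, the loss is at most $0.3+3(0.23)=0.99$, by (d) and (g). If $d=10$, it is at most $\max\{7(0.27),\,0.8+4(0.27)\}=1.89$, by (d) and (h).

If $d\in\{11,12\}$, then $j\le2$. By (e), the losses for $j=0,1,2$ are at most $0.27d$, $0.8+0.27(d-4)$, and $1.6+0.27(d-6)$, respectively. Each is at most $0.27d$, which is less than $d-8$.

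If $d\ge13$ and $j=0$, the loss is again at most $0.27d$. If $d\ge 13$ and $j\ge1$, then by (e) it is at most
\[
0.8j+0.27(d-2j-1)\le 0.4(d-1)<d-8 .
\]

Thus every $9^+$-vertex ends with charge greater than $8$. Such a vertex exists by (a), (b), (c), and (f), so the average degree exceeds $8$.
\end{proof}

\section{Consequences}\label{sec:cons}

Theorem~\ref{thm:main} applies whenever every $n$-vertex subgraph has at most $4n$ edges. This includes all graphs with an orientation of maximum outdegree at most $4$. It also gives a computer-free proof for maximum degree at most $8$.

A graph is \emph{$1$-planar} if it can be drawn in the plane with each edge crossed at most once. This class is closed under taking subgraphs, and its members with $n\ge3$ vertices have at most $4n-8$ edges~\cite{PT}.

\begin{corollary}
If $G$ is $1$-planar, then $\tau(G)\le2\nu(G)$.
\end{corollary}

Puleo~\cite{Puleo} deduced the conjecture for toroidal graphs, and used a computer search for orientable genus $2$, where the Euler genus is at most $4$. Both cases are contained in the next corollary.

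\begin{corollary}
If $G$ embeds in a surface of Euler genus at most $5$, then $\tau(G)\le2\nu(G)$.
\end{corollary}
\begin{proof}
A subgraph with $n$ vertices and $m>4n$ edges has $n\ge10$. Euler's Formula gives $m\le 3n+9$, so no such subgraph exists.
\end{proof}

\section{Links}\label{sec:links}

From now on, $G$ is a critical graph. We begin with a lemma about small triangle-free graphs. In a graph on seven vertices, call a pair of vertices \emph{special} if it is independent and the other five vertices induce $C_5$.

\begin{lemma}\label{lem:ramsey}
Let $F$ be a triangle-free graph on seven vertices with $\alpha(F)=3$.
\begin{enumerate}[(a)]
\item $F$ contains $C_7$ or the disjoint union $C_5+K_2$.
\item The vertices of a special pair have no common neighbor, and distinct special pairs are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $F$ is not bipartite, we may assume that it has a $5$-cycle and that the other two vertices $x,y$ are nonadjacent. The vertices of the cycle adjacent to neither $x$ nor $y$ form a clique. Hence three consecutive vertices $a,b,c$ each have a neighbor in $\{x,y\}$. Say $b$ is adjacent to $y$. Then $a$ and $c$ are adjacent to $x$, and replacing $b$ by $x$ gives a $5$-cycle disjoint from the edge $by$.

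(b) If a special pair has a common neighbor $c$, then the pair and the two neighbors of $c$ on the $5$-cycle form an independent $4$-set. If $\{a,b\}$ and $\{a,c\}$ are distinct special pairs, then the other four vertices induce a path $prsq$, on which the neighbors of both $b$ and $c$ are exactly $p$ and $q$. One of $\{a,b,c,r\}$ and $\{a,b,c,s\}$ is then independent.
\end{proof}

The next lemma combines Puleo's weak K\"onig--Egerv\'ary reduction \cite[Lemma~4.4]{Puleo} with the standard crown argument~\cite{CFJ}.

\begin{lemma}\label{lem:crown}
If $Q\subseteq N(v)$ and $r\ge1$ components of $L(v)-Q$ are single vertices or triangles, then $|Q|>r$. In particular, every nonempty independent set $I$ of $L(v)$ has more than $|I|$ neighbors in $L(v)$, and $\delta(L(v))\ge2$.
\end{lemma}
\begin{proof}
Otherwise, take a minimal nonempty family $\mathcal K$ of these components whose set $Q'$ of neighbors in $Q$ has size at most $|\mathcal K|$. By minimality and Hall's Theorem, $Q'$ can be matched into distinct members of $\mathcal K$. In each triangle of $\mathcal K$, mark the matched vertex (or any vertex, if none is matched), and add the opposite edge to the matching. Call the resulting matching $M$. Let $R$ consist of $Q'$ and the marked vertices, so that $|R|=|M|$.

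Obtain $G'$ from $G$ by deleting $M$ and all edges from $v$ to $Q'$ and to the members of $\mathcal K$. The triangles $vM$ show that $\nu(G)\ge\nu(G')+|M|$. A triangle cover of $G'$, together with $M$ and the edges from $v$ to $R$, is a triangle cover of $G$. Hence $\tau(G)\le 2\nu(G')+2|M|\le2\nu(G)$, a contradiction.
\end{proof}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. In such a graph, every edge lies in a maximum matching. We use the Gallai--Edmonds Theorem~\cite{LP} in the following form: if a maximum matching of $H$ misses $k\ge1$ vertices, then for some vertex set $Q$ the graph $H-Q$ has exactly $|Q|+k$ odd components, all of them factor-critical.

\begin{lemma}\label{lem:links}
Let $v$ have degree $d$ and link $L$.
\begin{enumerate}[(a)]
\item For every matching $M$ of $L$, the graph $L-M$ has a triangle-free spanning subgraph $F$ with $\beta(F)>|M|$.
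\item Either $d\ge7$, or $d=5$ and $L$ is $K_5$ or $K_5^-$.
\item If $d\le15$, then $L$ has a $\lfloor d/2\rfloor$-matching. If $d\in\{7,9\}$, then $L$ is factor-critical.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take $U=\{v\}$, and restrict a residue of $vM$ to $N(v)$.

(b) Apply (a) to a maximum matching. By K\"onig's Theorem, $F$ is not bipartite, so $d\ge5$, and $L$ contains $C_5$ if $d\le 6$. If $d=6$, then the connected graph $L$ has a perfect matching, so $\beta(F)\ge4$, contrary to $R(3,3)=6$.

If $d=5$, then $L-M$ contains $C_5$ for every $2$-matching $M$. Every vertex is covered by some $2$-matching, so $\delta(L)\ge3$. If $L$ lacked two disjoint edges $pq$ and $rs$, then $L-\{pr,qs\}$ would contain no $C_5$.

(c) Suppose that a maximum matching misses $k\ge1$ vertices, and take $Q$ from the Gallai--Edmonds Theorem. If $Q=\emptyset$, then $L$ is factor-critical, since it is connected. Otherwise, by Lemma~\ref{lem:crown}, at least $k+1$ components of $L-Q$ have five or more vertices. Then $d\ge5k+6$, which gives both claims.
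\end{proof}

For a maximum matching $M$, the graph $F$ in (a) therefore has $\alpha(F)=3$ if $d\in\{7,8\}$, and $\alpha(F)=4$ if $d\in\{9,10\}$.

\begin{lemma}\label{lem:link7}
Let $L$ be the link of a $7$-vertex.
\begin{enumerate}[(a)]
\item If four vertices of $L$ induce a matching, then they span two edges and the other three vertices are independent.
\item If $wx\in E(L)$ and $N$ is a matching in $L-w-x$, then $(L-w-x)-N$ has a $2$-matching.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise the edges spanned by the four vertices lie in a $3$-matching, contrary to Lemma~\ref{lem:links}(a).

(b) If $N\cup\{wx\}$ lies in a $3$-matching, then $L-N$ contains $C_7$ or $C_5+K_2$, by Lemmas~\ref{lem:links}(a) and~\ref{lem:ramsey}(a). Each of these graphs retains a $2$-matching when any two vertices are deleted. Otherwise $N$ is a single edge $st$, and the three vertices outside $\{w,x,s,t\}$ are independent. By (a), each of $s$ and $t$ has two neighbors among them, which gives the $2$-matching.
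\end{proof}

\section{Adjacent $7$-Vertices}\label{sec:seven}

In this section, $w$ is a vertex with $d(w)\in\{7,9,10\}$, and $\mu=\lfloor d(w)/2\rfloor$. Inserting $w$ costs at most $\mu+1$.

Let $u$ and $v$ be adjacent $7$-neighbors of $w$. Let $M$ be a $\mu$-matching of $L(w)$ that contains distinct edges $ux$ and $vy$. Define
\[
P_u=N(u)-\{v,w,x\},\qquad P_v=N(v)-\{u,w,y\},\qquad Z=P_u\cap P_v,
\]
and let $\Gamma_u=G[P_u]-M$ and $\Gamma_v=G[P_v]-M$. Each of these graphs has four vertices. A \emph{completion} is a set of triangles of one of two forms:
\begin{enumerate}[(I)]
\item $uN_u\cup vN_v$, where $N_u$ and $N_v$ are edge-disjoint perfect matchings of $\Gamma_u$ and $\Gamma_v$;
\item $\{uvz,uf,ve\}$, where $z\in Z$, and $f\in E(\Gamma_u-z)$ and $e\in E(\Gamma_v-z)$ are distinct.
\end{enumerate}
Together with $wM$, a completion forms a $\{u,v,w\}$-packing of weight $\mu+6$. By a residue of the completion we mean a residue of this packing.

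\begin{lemma}\label{lem:triangle}
In the setting above:
\begin{enumerate}[(a)]
\item a completion exists;
\item in a residue of any completion, each of $N(u)-\{v,w\}$ and $N(v)-\{u,w\}$ induces $C_5$;
\item each of $\Gamma_u$ and $\Gamma_v$ contains a $4$-cycle.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=\{u,v,w\}$, so that $wM$ has weight $\mu+2$. Inserting $w$ last shows the following.
\begin{quote}
$(*)$ If triangles of total weight $k$ are added to $wM$ to form a $U$-packing, then inserting $u$ and $v$ into a residue costs at least $k+2$.
\end{quote}

(a) Suppose that there is no completion. Call $z\in Z$ \emph{good for $v$} if $\Gamma_v-z$ has an edge, and \emph{bad for $v$} otherwise, and likewise for $u$. Apply Lemma~\ref{lem:link7}(b) to the edge $wy$ of $L(v)$ and the edges of $M$. It shows that $\Gamma_v$ has a perfect matching or some vertex is good for $v$. The same holds for $u$. If $Z=\emptyset$, we get a completion of form (I). So $Z\neq\emptyset$, and each of $u$ and $v$ has a good vertex.

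\textbf{Case 1:} \textit{One of the two graphs, say $\Gamma_v$, has only one edge $e$.} Add $uvz$ and $ve$, where $z$ is good for $v$, so that $k=3$. Then $P_v$ is independent in the residue. Inserting $v$ and then $u$ costs at most $1+3$, contrary to $(*)$.

In the remaining cases both graphs have at least two edges, so each of $u$ and $v$ has at most one bad vertex.

\textbf{Case 2:} \textit{No vertex is good for both $u$ and $v$.} Then $Z=\{z_1,z_2\}$, where $z_1$ is bad only for $u$ and $z_2$ is bad only for $v$. Add $uvz_1$ and $ve$, where $e\in E(\Gamma_v-z_1)$, so that $k=3$. The sets $P_v-z_2$ and $P_u-z_1$ are disjoint, and each is independent in the residue. Join $v$ to the first set, and then join $u$ to the second set and to $v$. This costs $2+2$, contrary to $(*)$.

\textbf{Case 3:} \textit{Some vertex $z$ is good for both.} As there is no completion, deleting any such vertex leaves the same single edge in $\Gamma_u$ and in $\Gamma_v$. Let $st$ be this edge for $z$, and let $T=\{z,s,t\}\subseteq Z$. All other edges of the two graphs contain $z$.

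If one of them joins $z$ to $\{s,t\}$, say $zs$, then $t$ is good for both, and so all edges of both graphs lie inside $T$. Otherwise each graph has exactly one edge at $z$, and these two edges coincide because $s$ is good for both. Either way, $\Gamma_u$ and $\Gamma_v$ have the same edge set, which consists of two edges or of the triangle on $T$.

If it consists of two edges $e$ and $f$, add $ue$ and $vf$, so that $k=2$. Joining $v$ to $P_v$ and $u$ to $P_u$ costs $1+2$, contrary to $(*)$.

So the common edge set is the triangle on $T$. Write $P_v=T\cup\{g\}$ and $P_u=T\cup\{g'\}$. Here $g\neq g'$, since otherwise $g$ gives a completion of form (II). For $p\in T$, let $e_p$ be the edge on $T-p$. We define a perfect matching $M_v$ of $L(v)-u$.
\begin{itemize}
\item Suppose that $g$ has a neighbor $p\in T$. Then $gp\in M$, so $p$ is unique. Let $M_v=\{gp,wy,e_p\}$.
\item Suppose that $g$ has no neighbor in $T$. Since $uw\in E(L(v))$, Lemma~\ref{lem:link7}(a) shows that $y$ has at least two neighbors in $T$. Also, $g$ is adjacent to $w$: if $g$ is adjacent to $u$ then $g=x$, and otherwise this follows from $\delta(L(v))\ge2$. Let $M_v=\{yp,wg,e_p\}$, where $p$ is any neighbor of $y$ in $T$.
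\end{itemize}
Define a perfect matching $M_u$ of $L(u)-v$ in the same way, with $g',x,p'$ in place of $g,y,p$. We can arrange that $p\ne p'$. This is automatic if both matchings are of the first kind, and otherwise we have a choice.

Now $M_u$ and $M_v$ can share only their edge at $w$. Since $x\ne y$ and $g\ne g'$, this would require, up to symmetry, that $M_v$ is of the first kind, $M_u$ is of the second kind, and $y=g'$. But then $\{g,y\}\cup(T-p)$ induces a matching in $L(v)$, contrary to Lemma~\ref{lem:link7}(a).

Hence $uM_u\cup vM_v$ is a $\{u,v\}$-packing of weight $6$. Delete from its residue the third edge on $T$, if present. Then join $v$ to $P_v$ and $u$ to $P_u$. The cost is at most $1+2+3=6$, a contradiction. This proves (a).

(b) If $N(v)-\{u,w\}$ does not induce $C_5$, then inserting $v$ and then $u$ costs at most $2+3$, contrary to $(*)$ with $k=4$. The other claim is symmetric.

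(c) Fix a completion. By (b), each of $\Gamma_u$ and $\Gamma_v$ has a spanning path avoiding the rim, and so has at least four edges. If $\Gamma_v$ has no $4$-cycle, then it consists of a triangle $abc$ and an edge $cd$. Every spanning path then uses both $ab$ and $cd$, so no completion has either edge in its rim.

Our completion therefore has form (II) with $e\in\{ac,bc\}$. Thus $z\ne c$, and $\Gamma_v-z$ contains an edge $e'\in\{ab,cd\}$. The graph $\Gamma_u-z$ has at least two edges, namely $f$ and an edge of its spanning path. One of them differs from $e'$, and this gives a completion with $e'$ in its rim, a contradiction. The same argument applies to $\Gamma_u$.
\end{proof}

By (c), deleting any one vertex from $\Gamma_u$ or $\Gamma_v$ leaves at least two edges. This freedom allows us to handle a third $7$-vertex.

\begin{lemma}\label{lem:path}
If $d(w)\in\{7,9\}$, then the $7$-neighbors of $w$ induce a matching in $L(w)$. If $d(w)=10$, then they induce a matching in $L(w)-M$ for every perfect matching $M$ of $L(w)$.
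\end{lemma}
\begin{proof}
Suppose that $uvu'$ is a path of $7$-vertices in $L(w)$, avoiding $M$ if $d(w)=10$.

When $d(w)$ is odd, let $M$ be a perfect matching of $L(w)-v$. If $uu'\in M$, we modify $M$ as follows. Some vertex of the triangle $uvu'$ has a neighbor $y$ in $L(w)$ outside the triangle. By changing which edge of the triangle lies in $M$ and renaming, we may assume that this vertex is $v$. Replace the edge of $M$ at $y$ by $vy$.

In all cases, $M$ is now a $\mu$-matching that covers $u$ and $u'$, contains neither $uv$ nor $u'v$, and covers $v$ if $uu'\in M$. Let $x$ and $x'$ be the mates of $u$ and $u'$ in $M$. Put $U=\{w,u,v,u'\}$ and $Y=N(v)-U$, so that $|Y|=4$.

Inserting $v,u,u',w$ into a residue in this order costs at most $2+3+3+(\mu+1)=\mu+9$. If $uu'\in E(G)$, then cost $\mu+8$ is enough. Indeed, either $v$ can be inserted at cost at most $1$, or $Y$ splits into two independent pairs. In the latter case, at most one of these two choices for $v$ creates a $5$-cycle on the five present neighbors of $u$, so $u$ can be inserted at cost at most $2$. We seek a $U$-packing whose weight reaches these bounds.

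\textbf{Case 1:} \textit{$uu'\in E(G)-M$.} Apply Lemma~\ref{lem:triangle}(c) to the pair $u,u'$. It gives two $4$-cycles, both through $v$. Let $N'$ be a perfect matching of the cycle for $u'$. Disjoint edges of a $4$-cycle lie in the same perfect matching, so the cycle for $u$ has a perfect matching $N$ disjoint from $N'$. Then $wM\cup uN\cup u'N'$ has weight at least $(\mu+2)+3+3$, a contradiction.

In the remaining cases, let $\Gamma_u=G[N(u)-\{v,w,x\}]-M$ and $\Gamma_{u'}=G[N(u')-\{v,w,x'\}]-M$. Neither graph meets $U$.

\textbf{Case 2:} \textit{$uu'\notin E(G)-M$, and $M$ contains an edge $vy$.} Apply Lemma~\ref{lem:triangle}(c) to the pairs $u,v$ and $u',v$. Both $\Gamma_u$ and $\Gamma_{u'}$ contain $4$-cycles. The two $4$-cycles obtained for $v$ show that each of $u$ and $u'$ is joined to two vertices of $Y-y$ by edges outside $M$. Choose such edges $uz$ and $u'z'$ with $z\ne z'$, and choose distinct edges $f$ of $\Gamma_u-z$ and $f'$ of $\Gamma_{u'}-z'$. The packing
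\[
wM\cup\{uvz,\ u'vz',\ uf,\ u'f'\}
\]
has weight $\mu+9$ if $uu'\notin E(G)$, and weight $\mu+8$ if $uu'\in M$. Both are contradictions.

\textbf{Case 3:} \textit{$uu'\notin E(G)$, and $M$ misses $v$.} Apply Lemma~\ref{lem:triangle} to the pair $u,v$ with the matching $M-u'x'+u'v$, and to the pair $u',v$ with the matching $M-ux+uv$. Each of $\Gamma_u$, $\Gamma_{u'}$, and $\Gamma_v=G[Y]-M$ contains a $4$-cycle. The second application also gives a $5$-cycle on $Y\cup\{u\}$, so $u$ has a neighbor $z\in Y-x$.

Choose an edge $e_0$ of $\Gamma_v-z$, not incident to $x'$ if possible. In the first application there is a completion containing $uvz$ and $ve_0$. Hence there is a $5$-cycle on $Y\cup\{u'\}$ whose edges inside $Y$ lie in $\Gamma_v-e_0$. Deleting $z$ from this cycle leaves a path with a perfect matching $\{u'z',e\}$. We have $z'\ne x'$, since otherwise $e$ would be the only edge of $\Gamma_v-z$ avoiding $x'$, forcing $e=e_0$. Thus
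\[
wM\cup\{uvz,\ u'vz',\ ve\}
\]
is a $U$-packing of weight $\mu+7$.

If there are edges $f$ of $\Gamma_u-z$ and $f'$ of $\Gamma_{u'}-z'$ with $e,f,f'$ distinct, then adding $uf$ and $u'f'$ gives weight $\mu+9$, a contradiction. Otherwise both graphs have the same two edges, $e$ and $f$. Add $uf$, giving weight $\mu+8$. The common vertex set of these two graphs is an independent triple in the residue. Inserting $u,u',v,w$ in this order costs at most $2+2+3+(\mu+1)=\mu+8$, again a contradiction.
\end{proof}

\section{Vertices of Degree $8$}\label{sec:eight}

\begin{lemma}\label{lem:link8}
Let $L$ be the link of an $8$-vertex. Then $\delta(L)\ge3$, and every edge of $L$ lies in a perfect matching. Any four vertices of $L$ span at least two edges, and any two vertices have at most two common non-neighbors among the other six.
\end{lemma}
\begin{proof}
Let $M$ be a perfect matching, and take $F\subseteq L-M$ from Lemma~\ref{lem:links}(a), so that $\alpha(F)=3$. No vertex has six non-neighbors in $F$, so $\delta(F)\ge2$ and $\delta(L)\ge3$.

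Suppose that $L-p-q$ has no perfect matching. The Gallai--Edmonds Theorem gives a set $Q\supseteq\{p,q\}$ such that $L-Q$ has at least $|Q|$ factor-critical components. By Lemma~\ref{lem:crown}, one of them has at least five vertices. Then $|Q|=2$ and another component is a single vertex, contrary to $\delta(L)\ge3$.

If four vertices span at most one edge, then choosing $M$ to contain that edge makes them independent in $F$. If $p$ and $q$ have three common non-neighbors, choose $M$ to contain $pq$ if it is an edge. Then $p$, $q$, and two of these non-neighbors are independent in $F$.
\end{proof}

The \emph{twin graph} consists of a path $apqb$ and two further vertices $\xi,\eta$, each adjacent exactly to $a$ and $b$. It has seven edges. We call $\xi,\eta$ its \emph{twins} and $a,b$ its \emph{hubs}.

\begin{lemma}\label{lem:twin}
Let $F$ be triangle-free, and let $X,W\subseteq V(F)$ satisfy $|X|=6$, $|W|=7$, and $\alpha(F[X])=\alpha(F[W])=3$. Suppose that every independent triple in $X$ meets every independent triple in $W$. Then $F[X]$ is the twin graph, its twins form a special pair of $F[W]$, and its hubs lie outside $W$.
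\end{lemma}
\begin{proof}
If $F[X]$ is bipartite, then $X$ splits into independent triples $I$ and $I'$. Add to $F[W]$ two new adjacent vertices, joined to $I\cap W$ and to $I'\cap W$ respectively. The result is triangle-free and has no independent $4$-set, contrary to $R(3,4)=9$.

So $F[X]$ consists of a $5$-cycle and a vertex $\xi$. Label the cycle $\eta apqb$ so that the neighbors of $\xi$ in $X$ lie in $\{a,b\}$. Both $\{\xi,\eta,p\}$ and $\{\xi,\eta,q\}$ are independent, so an independent triple in $W-\{\xi,\eta\}$ would contain the edge $pq$. Hence there is no such triple, and $\{\xi,\eta\}$ is a special pair of $F[W]$.

If $\xi$ had fewer than two neighbors on the cycle, there would be two choices for $\eta$, contrary to Lemma~\ref{lem:ramsey}(b). The same lemma shows that $a,b\notin W$.
\end{proof}

\begin{lemma}\label{lem:78}
Let a $7$-vertex $v$ be adjacent to an $8$-vertex $w$, and put $C=N(v)\cap N(w)$ and $A=N(v)-N[w]$. Then $|A|=|C|=3$, the set $A$ induces a triangle, and all edges between $A$ and $C$ are present. Moreover, $C$ contains no $7$-vertex.
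\end{lemma}
\begin{proof}
Let $M$ be a perfect matching of $L(w)$, with $vy\in M$, and let $N$ be a $2$-matching of $(L(v)-w-y)-M$. Such a pair exists by Lemma~\ref{lem:link7}(b). Then $wM\cup vN$ is a $\{v,w\}$-packing of weight $7$. Let $F$ be a residue, and put $X=N(v)-w$ and $W=N(w)-v$.

An independent $4$-set in $X$ would allow cost $2+5$, and one in $W$ would allow cost $3+4$. Disjoint independent triples in $X$ and $W$ would allow cost $3+4$, since the edge $vw$ could be kept. So Lemma~\ref{lem:twin} applies. For every choice of $M$ and $N$, the graph $F[X]$ is the twin graph, with twins in $C$ and hubs in $A$. As $|C|\ge3$, we have $|A|\in\{2,3\}$. Fix one choice and label $F[X]$ as above.

Suppose that $|A|=2$. Then $p,q\in C$, so $F[W]-\xi-\eta$ is a cycle $pqr_1r_2r_3$. The set $\{\xi,\eta,p,r_1\}$ is not independent, so we may assume that $\xi r_1$ is an edge. Now choose instead
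\[
M=\{pq,\ \xi r_1,\ r_2r_3,\ v\eta\},\qquad N=\{ap,\ bq\}.
\]
In the new residue the hubs are again $a$ and $b$, and neither $p$ nor $q$ is adjacent to both hubs. So the twins are again $\xi$ and $\eta$, and $pq$ is an edge of the residue. This is impossible, as $pq$ is in the rim.

Hence $|A|=|C|=3$. The edges $\xi a,\eta b,pq$ match $C$ to $A$. Rename them $c_1a_1,c_2a_2,c_3a_3$, with $c_i\in C$. Choose $M$ containing $vc_3$, and $N=\{c_1a_1,c_2a_2\}$. In the residue, $c_1$ and $c_2$ have at most one common neighbor in $A$, so by symmetry the twins are $c_1$ and $c_3$. The hubs are then $a_2$ and $a_3$, and the path joining them is $a_2a_1c_2a_3$. Thus in $G$ both $c_1$ and $c_2$ are adjacent to all of $A$, and $a_1a_2$ is an edge. Permuting the indices proves the first claim.

Finally, let $u\in C$ be a $7$-vertex. The first claim applies to $u$ as well, with the same set $A$. Write $N(v)=A\cup\{w,u,y,z\}$ and $N(u)=A\cup\{w,v,s,t\}$, labeled so that $z\ne t$. The triangles
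\[
va_1a_2,\quad vya_3,\quad vzw,\quad ua_2a_3,\quad usa_1,\quad utw
\]
form a $\{u,v\}$-packing of weight $6$. Delete $a_1a_3$ from the residue, if present, and join both $v$ and $u$ to $A\cup\{w\}$. The cost is at most $1+2+3$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:88}
No two $8$-vertices are adjacent.
\end{lemma}
\begin{proof}
Let $u$ and $w$ be adjacent $8$-vertices, and put $U=\{u,w\}$ and $C=N(u)\cap N(w)$. Choose $x\in C$, with degree $3$ in $L(u)$ if possible. Let $M$ be a perfect matching of $L(w)$ containing $ux$, and let $B=(L(u)-w-x)-M$. We use Lemma~\ref{lem:link8} for $L(u)$ throughout. Note that any edge of $M$ in $L(u)$ has both endpoints in $C$.

Suppose that $B$ has a perfect matching $N$. Then $wM\cup uN$ has weight $8$. Let $F$ be a residue. As in Lemma~\ref{lem:78}, neither $N(u)-w$ nor $N(w)-u$ contains an independent $4$-set (cost $3+5$), and they do not contain disjoint independent triples (cost $4+4$). By Lemma~\ref{lem:twin}, every six vertices of $F[N(u)-w]$ span exactly seven edges. Double counting shows that this graph has $49/5$ edges, which is absurd.

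So $B$ has no perfect matching. Also, $B$ has no isolated vertex. Such a vertex $g$ would have degree $3$ in $L(u)$ and be adjacent to $w$ and $x$. Then $x$ would also have degree $3$ in $L(u)$, and $g$ and $x$ would have three common non-neighbors.

We claim that $B$ has a $2$-matching $N$ such that some four vertices of $C$ are independent in $B-N$. Suppose first that $B$ has an independent $4$-set. Any such set spans two edges of $M$, and so lies in $C$. This also shows that $B$ has no independent $5$-set. Hence $B$ is not a star, so it has a $2$-matching, and the claim holds.

Otherwise, by the Gallai--Edmonds Theorem, either $B$ consists of two disjoint triangles, or for some vertex $s$ the graph $B-s$ consists of a triangle and two isolated vertices $p,q$. Each of these triangles has an edge with both endpoints in $C$, since two of its vertices outside $C$ would have three common non-neighbors in $L(u)$. In the first case, let $N$ consist of one such edge from each triangle, and take their endpoints. In the second case $p,q\in C$, because $\delta(L(u))\ge3$. Let $N$ consist of $ps$ and such an edge $ab$, and take $\{a,b,p,q\}$. This proves the claim.

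Now $wM\cup uN$ has weight $7$, while joining both $u$ and $w$ to the four vertices costs $3+4$, a contradiction.
\end{proof}

\section{Vertices of Degree $5$}\label{sec:five}

Recall that the link of a $5$-vertex lacks at most one edge. Let $u$ be a $5$-neighbor of $w$, and let $F$ be a residue containing the vertices of $N(u)-w$. If we insert $w$ and then $u$, the insertion of $u$ costs at most $2$ unless $F[N(u)-w]$ is a path and $w$ was joined to both of its ends. When $F[N(u)-w]$ is a path with both ends in $N(w)$, we call these ends the \emph{forbidden pair} of $u$. In that case at least one inner vertex of the path also lies in $N(w)$.

\begin{lemma}\label{lem:five}
If $w$ has an independent set $J$ of $j$ neighbors of degree $5$, where $1\le j\le3$, then $d(w)\ge2j+7$.
\end{lemma}
\begin{proof}
Suppose that $d=d(w)\le2j+6$. By Lemma~\ref{lem:crown} and Hall's Theorem, some matching of $L(w)$ covers $J$. Augmenting it gives a $\lfloor d/2\rfloor$-matching $M$ that covers $J$. For $u\in J$, let $x_u$ be its mate, and let $T_u=N(u)-\{w,x_u\}$. The triple $T_u$ spans two or three edges. Call those outside $M$ \emph{available} to $u$. At least one edge is available. If only one is, call $u$ \emph{narrow}; then $T_u$ induces a path $ast$ with $as\in M$.

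We first show that $M$ can be chosen so that the vertices of $J$ have distinct available edges.

If $r$ vertices of $J$ have the same triple $T$, then $T$ spans more than $r$ edges. Otherwise, let $U$ consist of one such vertex for each edge on $T$. For each $u\in U$, take the triangle $uwx_u$ and the triangle formed by $u$ and its edge. The weight is $2|U|$, and joining every $u\in U$ to $T$ costs $2|U|$, a contradiction. In particular, narrow vertices have distinct triples, and at most two narrow vertices have the same available edge.

Suppose that distinct available edges cannot be chosen. We find a narrow vertex $u$, with path $ast$, such that the other vertices of $J$ can be given distinct available edges that include $st$ and do not include $x_ut$. By Hall's Theorem there are two possibilities.
\begin{itemize}
\item Two narrow vertices $u,u'$ have the same available edge, with paths $ast$ and $bts$. Give the third vertex of $J$, if any, an available edge other than $st$. It differs from one of the distinct edges $x_ut$ and $x_{u'}s$, say from $x_ut$. Give $st$ to $u'$.
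\item No two narrow vertices have the same available edge, $j=3$, and only two edges are available in total. Then some vertex is not narrow, and all such vertices have the same triple $T$. Hence some vertex $u$ is narrow, with path $ast$. The other two vertices can be given the two available edges. Neither edge is $x_ut$, since otherwise $T=\{s,t,x_u\}$ and $x_us$ would be a third available edge.
\end{itemize}
The vertex $x_u$ is adjacent to each of $a,s,t$. Replace the edges $ux_u$ and $as$ of $M$ either by $ua$ and $x_us$ or by $us$ and $x_ua$. One of these choices avoids the edges already given out. The edge joining $t$ to the old mate of $u$ is now available to $u$, as required.

Together with $wM$, the chosen edges give a $(J\cup\{w\})$-packing of weight $\lfloor d/2\rfloor+2j$. Let $F$ be a residue, and let $W=N(w)-J$. If $W$ has an independent set of size $\lceil (d-2j)/2\rceil$ containing no forbidden pair, then we can insert $w$ at cost $\lfloor d/2\rfloor$ and each vertex of $J$ at cost at most $2$, a contradiction.

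Remove from $W$ one vertex of each forbidden pair. At least $d-2j$ vertices remain, and $d-2j\le6$. So we find such an independent set unless $d-2j=5$ and every choice of removed vertices leaves exactly a $5$-cycle. In that event there are $j$ forbidden pairs, and they are disjoint.

Let $\{b,c\}$ be one of them, and let $a\in W$ be an inner vertex of its path. Remove a vertex other than $a$ from each other pair. The four remaining vertices besides $b$ and $c$ form an induced $5$-cycle with $b$, and also with $c$. Hence $b$ and $c$ have the same neighbors among them. But $a$ is adjacent in $F$ to exactly one of $b$ and $c$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:five}
All neighbors of a $5$-vertex are $9^+$-vertices, and parts (d) and (e) of Lemma~\ref{lem:structure} hold.
\end{corollary}
\begin{proof}
The first claim is the case $j=1$ of Lemma~\ref{lem:five}. Thus the $5$-vertices form an independent set, and the cases $j=2,3$ give (d).

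For (e), the $j$ neighbors of $w$ of degree $5$ have together at least $\max\{3,j+1\}$ neighbors in $L(w)$, by Lemmas~\ref{lem:crown} and~\ref{lem:links}(b), and these are $9^+$-vertices. Suppose that two $5$-neighbors $u,u'$ of $w$ have only three neighbors $a,b,c$ in $L(w)$. Then $abc$ is a triangle, and $\{uab,uwc,u'bc,u'wa\}$ is a $\{u,u'\}$-packing of weight $4$. In the residue, $w$ has at most one neighbor in each of $N(u)$ and $N(u')$. So neither set induces $C_5$, and the cost is at most $4$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:599}
A $5$-vertex has at most two $9$-neighbors.
\end{lemma}
\begin{proof}
Suppose that the $5$-vertex $u$ has three. One of them, $w_2$, is adjacent to all other neighbors of $u$. Let $w_1$ be another, and put $U=\{u,w_1,w_2\}$, $A=N(u)-U$, and $L=L(w_2)$. Let $M_1$ be a perfect matching of $L(w_1)-w_2$, with $uy\in M_1$. Let $N=M_1\cap E(L)$ and $L'=L-N-uw_1$.

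We claim that $L'$ has a $4$-matching. Otherwise $L'-Q$ has at least $|Q|+3$ odd components for some $Q$.

Suppose that $w_1\notin Q$. Every endpoint of $N$ except $u$ is adjacent to $w_1$ in $L'$, so restoring the deleted edges merges at most two components. Then $L-Q$ is disconnected and has at least $|Q|+1$ odd components. This is impossible, as $L$ is connected and factor-critical.

Hence $w_1\in Q$, and so $K=(L-w_1)-N$ has no $3$-matching. Every perfect matching of $L-w_1$ therefore uses at least two edges of $N$. We can choose one, $M$, with $|N-M|\le1$, taking $M=N$ if $|N|=4$. Lemma~\ref{lem:links}(a) gives a triangle-free graph $H\subseteq L-M$ with $\beta(H-w_1)\ge4$.

The subgraph $(H-w_1)-N$ of $K$ has vertex cover number at least $3$. By K\"onig's Theorem it has an odd cycle, necessarily of length $5$. The other three vertices of $K$ are then isolated in $K$. In $L-w_1$, each of them lies only on an edge of $N$, and that edge must belong to $M$. So they are isolated in $H-w_1$, and $\beta(H-w_1)\le3$. This contradiction proves the claim.

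Since $u$ is not isolated in $L'$, some $4$-matching $M_2$ of $L'$ contains an edge $uz$, where $z\in A-y$. Take $w_1M_1\cup w_2M_2$. If $M_2$ contains an edge $w_1x$, discard the triangle of $w_1M_1$ through $x$. This gives a $U$-packing in which each $w_i$ lies in four triangles. Also, $u$ lies in two triangles unless $x=y$.

If $x=y$, write $A=\{y,z,t\}$. If $yt$ is an edge, add the triangle $uyt$. Otherwise $w_1t$ is an edge, and we replace the triangle of $w_1M_1$ through $t$ by $w_1ut$. No triangle lies inside $U$, so in all cases the weight is $4+4+2=10$.

Let $F$ be a residue, and let $W=N(w_2)-U$, a set of seven vertices containing $A$. Join $u$ to any independent pair in $A$, at cost $1$. Since $w_1$ can be inserted last at cost at most $5$, inserting $w_2$ must cost at least $5$. Hence $\alpha(F[W])=3$, and the other five vertices of $W$ contain no independent triple. So every independent pair in $A$ is special in $F[W]$.

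There is such a pair. By Lemma~\ref{lem:ramsey}(b), the third vertex of $A$ is nonadjacent to one of its members. This gives two intersecting special pairs, contrary to the same lemma.
\end{proof}

\section{Bounds on Low-Degree Neighbors}\label{sec:count}

It remains to prove parts (f), (g), and (h) of Lemma~\ref{lem:structure}.

\begin{lemma}\label{lem:count7}
A $7$-vertex $v$ has at least five $9^+$-neighbors, or it has four, of which at least two are $10^+$-vertices.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:five}, $v$ has no $5$-neighbor. Suppose that it has an $8$-neighbor $w$, and take $A$ and $C$ from Lemma~\ref{lem:78}. The vertices of $A\cup C$ have degree at least $4$ in $L(v)$, so by that lemma none is an $8$-vertex, and $C$ consists of $9^+$-vertices. By Lemma~\ref{lem:path}, $A$ contains at most two $7$-vertices. If it contains two, then each vertex of $C$ has a triangle of $7$-vertices in its link, and so is not a $9$-vertex. The claim follows in this case.

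Now suppose that $v$ has no $8$-neighbor. We claim that no four vertices of $L(v)$ that include three $7$-vertices induce a matching. Otherwise, by Lemma~\ref{lem:link7}(a), they span an edge $u_1u_2$ joining two $7$-vertices, and the other three vertices of $L(v)$ form an independent set $T$. By the same lemma, $u_1$ has two neighbors in $T$, so $v$ has degree at least $3$ in $L(u_1)$.

Take a perfect matching of $L(u_1)-v$, and a neighbor $y$ of $v$ in $L(u_1)$ other than $u_2$ and its mate. Replace the matching edge at $y$ by $vy$. Lemma~\ref{lem:triangle}, with $u_1$ in the role of $w$, now gives a $5$-cycle on $N(v)-\{u_1,u_2\}$. This set contains the independent triple $T$, a contradiction.

By this claim and Lemma~\ref{lem:path}, $v$ has at most three $7$-neighbors. If it has three, then one of them, $u$, is adjacent to neither of the others. It has at least two neighbors in $L(v)$, and by the claim each of these is adjacent to a second $7$-neighbor $u'$ of $v$. The link of such a vertex contains the path $uvu'$, so by Lemma~\ref{lem:path} it is a $10^+$-vertex.
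\end{proof}

\begin{lemma}\label{lem:count9}
A $9$-vertex $w$ has at most four $7^-$-neighbors.
\end{lemma}
\begin{proof}
Take five such neighbors, and let $Y$ consist of the other four vertices of $L=L(w)$. The five vertices induce a matching, by Lemma~\ref{lem:path} and Corollary~\ref{cor:five}. By Lemma~\ref{lem:links}(a), this matching does not extend to a $4$-matching of $L$. Since $L$ is factor-critical, it has two edges. If $z$ is the fifth vertex, then $L[Y\cup\{z\}]$ has no $2$-matching.

All neighbors of $z$ in $L$ lie in $Y$, and there are at least two. So either $Y$ is independent, or it spans a single edge whose endpoints are the only neighbors of $z$. In both cases, factor-criticality gives a perfect matching $M$ of $L-z$ that contains every edge of $L[Y]$. Some vertex of $Y$ is matched outside $Y$, so one of our two edges, say $uv$, is not in $M$. Its endpoints are $7$-vertices.

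By Lemma~\ref{lem:triangle}, there is a $\{u,v,w\}$-packing of weight $10$ in whose residue $Y$ is independent and $N(u)-\{v,w\}$ induces $C_5$. At least three vertices of this cycle lie outside $Y$. Join $u$ to two nonadjacent ones, insert $v$, and join $w$ to $Y\cup\{u\}$. The cost is at most $3+3+4=10$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count10}
A $10$-vertex $w$ has at most seven $7$-neighbors, and at most four if it has a $5$-neighbor.
\end{lemma}
\begin{proof}
Let $M$ be a perfect matching of $L(w)$. By Lemma~\ref{lem:path}, the $7$-neighbors of $w$ induce a matching in $L(w)-M$.

Take a triangle-free spanning subgraph of $L(w)-M$ with independence number $4$, as in Lemma~\ref{lem:links}(a). Eight $7$-neighbors would span four disjoint edges in it. Any ninth vertex has a non-neighbor on each of these edges, and this gives an independent $5$-set, a contradiction.

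Now suppose that $w$ has a $5$-neighbor $u$ and a set $D$ of five $7$-neighbors. No vertex of $D$ is adjacent to $u$. Let $ux\in M$, and choose an edge $e\notin M$ on $N(u)-\{w,x\}$. Then $wM\cup\{ue\}$ is a $\{u,w\}$-packing of weight $7$. Let $F$ be a residue. Every independent $4$-set of $F$ in $N(w)-u$ contains the forbidden pair of $u$, since otherwise the cost is at most $5+2$.

Such a $4$-set exists, as $R(3,4)=9$. So $u$ has a forbidden pair, and hence $F$ has an edge $ab$ inside $N(u)\cap N(w)$. Also, $D$ contains no independent $4$-set, so $F[D]$ consists of two disjoint edges and an isolated vertex $z$. One of $a$ and $b$, say $a$, is not adjacent to $z$ in $F$. Then $a$, $z$, and a non-neighbor of $a$ on each of the two edges form an independent $4$-set containing only one neighbor of $u$, a contradiction.
\end{proof}

This establishes all parts of Lemma~\ref{lem:structure}, and with it Theorem~\ref{thm:main}.

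\end{document}
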